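\documentclass[epj]{svjour}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\proj}[1]{\vert#1\rangle\langle#1\vert}
\newcommand{\braket}[2]{\langle#1\vert#2\rangle}

\begin{document}

\title{Engineering a heralded C-Phase quantum gate on $n$ photons: optical design and success probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{A heralded C-Phase gate with arbitrary phase is designed for $n$ qubits carried by $n$ different photons. It uses a fixed linear optical network, $n$ unentangled ancilla photons and photon counting. It needs no feed-forward and succeeds with probability $2^{-(2n+1)}$. For three qubits this is $1/128$, against the value $0.00340$ found by numerical optimization with the same number of photons. We prove that no scheme coupling one rail of each qubit to its own ancilla photon can exceed $1/(4^n-3^n)$. We then overcome this bound with at most $n/17$ further photons, reaching more than $\frac16\,3.77^{-n}$. Finally, for two qubits and with Pauli corrections allowed, we raise the success probability attainable with single-photon ancillas from $1/8$ to $17/128$.}

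\PACS{
 {42.50.Ex}{Optical implementations of quantum information processing and transfer} \and
 {03.67.Lx}{Quantum computation architectures and implementations} \and
 {42.50.Dv}{Quantum state engineering and measurements}
}

\maketitle

\section{Introduction}
\label{intro}

Entangling gates are the step that turns a collection of qubits into a quantum processor. Photons keep their coherence well and are easy to manipulate one at a time, but they do not interact in a linear network, so entangling gates are the main cost of optical quantum computing \cite{klm,kok}. A basic example is the $n$-qubit C-Phase gate
\begin{equation}\label{gate}
\mathcal U_n(\phi)=I+(e^{i\phi}-1)\,\proj{1}^{\otimes n}.
\end{equation}
For $\phi=\pi$ it is the $CZ$ gate when $n=2$, and it is locally equivalent to the Toffoli gate when $n=3$.

There are two ways to obtain such a gate with linear optics. One is to place all the qubits in the same photon. Chiuri, Greganti and Mataloni \cite{chiuri} realized in this way the gate $\mathrm{diag}(1,e^{i\phi_1},1,e^{i\phi_2})$, which is $\mathcal U_2(\phi_2-\phi_1)$ up to a local phase, on two path qubits in a displaced Sagnac interferometer. That gate is deterministic, but it cannot entangle different photons, and its extension to $n$ qubits takes $2^n$ paths. The other way is to give each qubit its own photon and to accept a probabilistic gate. Post-selected gates \cite{fiurasek,kieling,gliniasty} are known to have worked only once the qubits are detected. Heralded gates announce their success through ancilla photons and leave the qubits available for further use.

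Here we consider heralded gates in a fixed network whose only ancillas are single photons. For $CZ$ the best success probabilities known to us are $2/27$ without corrections \cite{knill} and $1/8$ with Pauli corrections \cite{bao,li}. The latter dates from 2007 and is still the value quoted in 2026 \cite{liuwei}. For three qubits without corrections the best value is $0.00340$, found numerically with three ancilla photons \cite{uskov} and recovered by a recent optimization \cite{parellada}. Entangled ancillas allow other schemes \cite{pittman,zou,ralph}, but they must first be prepared.

In Sec.~\ref{Sec:module} we introduce a module that couples one qubit to one ancilla photon. In Sec.~\ref{Sec:ring} we join $n$ modules into a C-Phase gate with arbitrary $\phi$, bound the efficiency of all schemes of this kind, and show how to exceed the bound. In Sec.~\ref{Sec:boost} we go beyond $1/8$ for two qubits. The work is theoretical and assumes indistinguishable photons, lossless optics and ideal number-resolving detectors.

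\section{Single-photon module}
\label{Sec:module}

Each qubit is one photon in two paths, the $0$-rail and the $1$-rail. The name of a mode also denotes its creation operator, so a state is a polynomial in the modes acting on the vacuum. The coefficient of a product of distinct modes is then the amplitude for finding one photon in each of them. Any map that sends the input modes to orthonormal combinations of output modes can be built from beam splitters (BS) and phase shifters, with vacuum in the unused inputs \cite{reck}.

A gate is \emph{heralded} if every accepted detection pattern applies a multiple of the gate to the qubits, with no amplitude outside the qubit space. The success probability $P$ is the sum of the squared moduli of these multiples. It does not depend on the input state.

A \emph{module} is a network acting on one qubit and some ancilla photons. Besides the rails of the qubit it has two outputs $p$ and $m$, called links. It may also have local detectors, whose outcome is prescribed. Given that outcome, we require the following.
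\begin{itemize}
\item[(M1)] The component with one photon in $p$ and none in $m$ applies $\alpha I$ to the qubit.
\item[(M2)] The component with one photon in $m$ and none in $p$ applies $\beta\proj{1}$.
\item[(M3)] The component with one photon in each link vanishes.
\end{itemize}
Nothing is required of the other components.

Two balanced BSs and one ancilla photon are enough to meet these conditions. The $1$-rail is left untouched. The $0$-rail $s$ and the ancilla $c$ meet on the first BS, one of whose outputs is $m$. The second BS divides the other output between $p$ and the new $0$-rail $o$:
\begin{equation}\label{hom}
s\to\frac{o+p}{2}-\frac{m}{\sqrt2},\qquad
c\to\frac{o+p}{2}+\frac{m}{\sqrt2}.
\end{equation}
If the qubit is in $\ket1$, the ancilla is alone in the module. It reaches $p$ with amplitude $1/2$ and $m$ with amplitude $1/\sqrt2$. If the qubit is in $\ket0$, we have
\begin{equation}\label{hom2}
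sc\to\frac{op}{2}+\frac{o^2+p^2}{4}-\frac{m^2}{2}.
\end{equation}
The Hong--Ou--Mandel (HOM) effect \cite{hom} has removed both $om$ and $pm$. Hence (M1)--(M3) hold with
\begin{equation}\label{ab}
\alpha=\tfrac12,\qquad \beta=\tfrac1{\sqrt2}.
\end{equation}
We call this the HOM module. Table~\ref{truth} summarizes its action.

\begin{table}[ht]
\centering
\caption{Truth table of the HOM module. Each entry is the state of the qubit that accompanies the given link photons.}
\label{truth}
\begin{tabular}{cccc}
\hline\noalign{\smallskip}
Input & $p$ only & $m$ only & $p$ and $m$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\ket0$ & $\frac12\ket0$ & $0$ & $0$\\[3pt]
$\ket1$ & $\frac12\ket1$ & $\frac1{\sqrt2}\ket1$ & $0$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\section{Heralded $n$-qubit C-Phase gate: construction and characterization}
\label{Sec:ring}

The two terms of Eq.~(\ref{gate}) can be produced by two ways of routing photons around a ring. This idea underlies the post-selected gates of Refs.~\cite{fiurasek,kieling,gliniasty}, where the qubit photons themselves circulate. A direct nondestructive $n$-qubit gate based on entangled pairs was given by Zou, Li and Guo \cite{zou}. The detection stage below is a GHZ analyser \cite{panzeilinger}, and two-photon interference is used to remove false heralds in GHZ sources as well \cite{varnava}. What we add are modules that herald the gate with unentangled photons, and that make exponentially many detection patterns yield the same gate.

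\subsection{Gate construction}

Take $n\ge2$ modules, one per qubit, with nonzero amplitudes $\alpha_j,\beta_j$. We show that they give a heralded $\mathcal U_n(\phi)$ for every $\phi$, without corrections, with
\begin{equation}\label{general}
P=\frac12\prod_{j=1}^n|\alpha_j|^2,\quad\text{provided}\quad
\prod_{j=1}^n\frac{|\beta_j|^2}{|\alpha_j|^2}\ge4 .
\end{equation}

The link $m_1$ first crosses a phase shifter and a variable BS, acting as $m_1\to\eta\,m_1+\sqrt{1-|\eta|^2}\,l$, where
\begin{equation}\label{eta}
\eta=(e^{i\phi}-1)\prod_j\frac{\alpha_j}{\beta_j}.
\end{equation}
The condition in Eq.~(\ref{general}) ensures $|\eta|\le1$. Then, with indices taken modulo $n$, the links $p_j$ and $m_{j+1}$ meet on a balanced BS, which we call station $j$:
\begin{equation}
p_j\to\frac{d_j+e_j}{\sqrt2},\qquad m_{j+1}\to\frac{d_j-e_j}{\sqrt2}.
\end{equation}
Photons are counted in $l$ and in all $d_j,e_j$. We accept an event when:
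\begin{itemize}
\item the local detectors, if any, give their prescribed outcome, and $l$ is empty;
\item every station detects exactly one photon;
\item the number $k_e$ of photons found in the modes $e_j$ is even.
\end{itemize}

To find the resulting operation, expand the output of the modules in the photon numbers of the links. Since $l$ is empty, every link photon reaches a station. A link with two or more photons would overfill its station, and by (M3) no module has one photon in each link. Each module therefore contributes at most one link photon. Since $n$ photons are detected at the stations, each module contributes exactly one.

If module $j$ emits into $p_j$, then station $j$ is full, so module $j+1$ must emit into $p_{j+1}$. Going around the ring, we see that either all the modules emit into $p$ or all emit into $m$. By (M1) and (M2), a pattern with one photon per station applies
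\begin{equation}
2^{-n/2}\Big[\prod_j\alpha_j\;I+(-1)^{k_e}\,\eta\prod_j\beta_j\;\proj1^{\otimes n}\Big].
\end{equation}
For even $k_e$ this equals $2^{-n/2}(\prod_j\alpha_j)\,\mathcal U_n(\phi)$. There are $2^{n-1}$ such patterns, which proves Eq.~(\ref{general}).

For $n$ HOM modules the product in the condition is $2^n\ge4$. We conclude that \emph{for every $n\ge2$ and every $\phi$, the gate $\mathcal U_n(\phi)$ can be heralded with $n$ single photons, without corrections, with probability}
\begin{equation}\label{main}
P=2^{-(2n+1)} .
\end{equation}
The setup contains $3n+1$ BSs. For $n=3$ it gives $1/128\simeq0.0078$, which is $2.3$ times the value of Refs.~\cite{uskov,parellada}. There is no conflict with those searches, because they optimize a single detection pattern, whereas four patterns are accepted here.

The phase $\phi$ is set through $\eta$ alone. Moreover, a phase shift on a link multiplies one of the two branches as a whole. Only one combination of the $2n$ link phases, their signed sum around the ring, has to be stabilized.

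\subsection{Efficiency characterization via an upper bound}
\label{Sec:bound}

One may ask whether other couplings, or a better measurement, could improve the rate $4^{-n}$. Consider all schemes of the following form. One rail of each qubit is untouched. The other rail and one ancilla photon enter a linear network belonging to that qubit, with vacuum in its further inputs, and one output is the new rail. The remaining outputs of all $n$ networks undergo an arbitrary joint measurement, which need not be linear optical. No correction is applied. We show that \emph{for $n\ge2$ and $e^{i\phi}\ne1$, every such scheme for $\mathcal U_n(\phi)$ obeys}
\begin{equation}\label{bound}
P\le\frac1{4^n-3^n}.
\end{equation}
The ring of HOM modules belongs to this class, so it is optimal within a factor that tends to $2$.

For one qubit, write the network as $s\to t\,o+S$ and $c\to b\,o+C$, where $S$ and $C$ are combinations of the remaining outputs. With $q=|b|^2$, unitarity gives
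\begin{equation}\label{unit}
\|S\|^2=1-|t|^2,\quad \|C\|^2=1-q,\quad \braket CS=-\bar b\,t .
\end{equation}
When exactly one photon leaves in the rails of the qubit, its logical value is unchanged and one photon is left in the remaining outputs. The state of that photon is $C$ if the qubit used the untouched rail, and $tC+bS$ otherwise. We label these two vectors by the logical value, as $\pi^j_0$ and $\pi^j_1$ for qubit $j$. Their norms are at most $1$.

Put $\pi_x=\bigotimes_j\pi^j_{x_j}$, let $f_x$ be the diagonal entries of $\mathcal U_n(\phi)$, and let $0\le E\le I$ be the measurement operator for acceptance. The scheme can work only if $\bra{\pi_y}E\ket{\pi_x}=Pf_x\bar f_y$ for all $x,y$. Since $f_{0\dots0}=1$ and $E^2\le E$, the vector $\chi=E\pi_{0\dots0}/\sqrt P$ satisfies
\begin{equation}\label{chi}
\|\chi\|\le1,\qquad \braket{\chi}{\pi_x}=\sqrt P\,f_x .
\end{equation}

The vectors $\pi^j_0,\pi^j_1$ are linearly independent. Otherwise, flipping bit $j$ would multiply $f_x$ by a factor independent of the other bits. In their span we can thus define $u_j$ and $v_j$ by
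\begin{equation}
\braket{u_j}{\pi^j_0}=\braket{u_j}{\pi^j_1}=\braket{v_j}{\pi^j_1}=1,\quad\braket{v_j}{\pi^j_0}=0 .
\end{equation}
By Eq.~(\ref{chi}), the projection of $\chi$ on the span of the $\pi_x$ is
\begin{equation}
\sqrt P\,\Big[\bigotimes_ju_j+(e^{-i\phi}-1)\bigotimes_jv_j\Big].
\end{equation}
Keeping only its component orthogonal to $\bigotimes_jv_j$, we obtain
\begin{equation}\label{dist}
\frac1P\ge\prod_j\mu_j-\prod_j(\mu_j-\nu_j).
\end{equation}
Here $\mu_j=\|u_j\|^2$, and $\nu_j$ is the squared norm of the component of $u_j$ orthogonal to $v_j$. That component is parallel to $\pi^j_0$, so $\nu_j=\|\pi^j_0\|^{-2}\ge1$.

It remains to bound $\mu_j$. If $\Gamma$ is the Gram matrix of $\pi^j_0,\pi^j_1$, then $\mu_j=\|\pi^j_1-\pi^j_0\|^2/\det\Gamma$. From Eq.~(\ref{unit}),
\begin{align}
\det\Gamma&=q\,(1-q-|t|^2),\\
\|\pi^j_1-\pi^j_0\|^2&=|1-t|^2+4q\,(\mathrm{Re}\,t-|t|^2)\nonumber\\
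&=4\det\Gamma+|1-t-2q|^2 .
\end{align}
Hence $\mu_j\ge4$, with equality for the HOM module, where $t=1/2$ and $q=1/4$. The right side of Eq.~(\ref{dist}) is at least $\prod_j\mu_j-\prod_j(\mu_j-1)$. This is a polynomial with positive coefficients in the variables $\mu_j-1\ge3$, so it is at least $4^n-3^n$. Equation~(\ref{bound}) follows.

\subsection{Beyond the bound with two-photon modules}

The rate $4^{-n}$ is not a limit of linear optics. In a ring of HOM modules the product in the condition of Eq.~(\ref{general}) is $2^n$, while $4$ would suffice. We can spend this surplus on modules that have a very small $\beta$ but $|\alpha|^2>1/4$.

Let the $1$-rail $s$ and two ancilla photons $c_1,c_2$ enter a network whose outputs are the new $1$-rail $o$, the two links, and a locally detected mode $D$:
\begin{align}
s&\to(341\,o+13\,p-62\,D+22\,m)/\sqrt{120778},\nonumber\\
c_1&\to(16\,p+3\,D-m)/\sqrt{266},\label{weak}\\
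c_2&\to(o-p+6\,D+2\,m)/\sqrt{42}.\nonumber
\end{align}
The three combinations are normalized. They are also orthogonal, since
\begin{gather*}
208-186-22=0,\qquad 341-13-372+44=0,\\
-16+18-2=0 .
\end{gather*}
The $0$-rail crosses a BS of amplitude transmission $\tau$, whose reflected port is monitored. The prescribed outcome is one photon in $D$ and none in that port.

Omitting normalizations, the two ancillas become
\begin{align}
c_1c_2\to{}&93\,pD+33\,pm+16\,op+3\,oD-om\nonumber\\
&-16\,p^2+18\,D^2-2\,m^2 .\label{anc}
\end{align}
There is no term in $mD$. For the input $\ket0$, the link $p$ alone therefore has amplitude $93\tau/\sqrt{266\cdot42}$, the link $m$ alone has amplitude zero, and there are too few photons to fill $p$, $m$ and $D$ together.

For the input $\ket1$ we multiply Eq.~(\ref{anc}) by the image of $s$. The relevant coefficients are
\begin{align}
opD:&\quad 341\cdot93+13\cdot3-62\cdot16=30760,\nonumber\\
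omD:&\quad 22\cdot3+62=128,\\
pmD:&\quad 22\cdot93-62\cdot33=0.\nonumber
\end{align}
We set $\tau=30760/(93\sqrt{120778})\simeq0.952$, which equalizes the two amplitudes for the link $p$. Then (M1)--(M3) hold with $\alpha=30760/\sqrt N$ and $\beta=128/\sqrt N$, where $N=120778\cdot266\cdot42$. In particular
\begin{equation}
\alpha^2=\frac{946\,177\,600}{1\,349\,331\,816}>\frac7{10},\qquad
\frac{\beta^2}{\alpha^2}>2^{-16}.
\end{equation}

Now form a ring of $k$ such modules and $n-k$ HOM modules. The product in the condition of Eq.~(\ref{general}) is at least $2^{n-17k}$, so we may take $k=\lfloor(n-2)/17\rfloor$. We conclude that \emph{for every $n\ge2$ and every $\phi$, the gate $\mathcal U_n(\phi)$ can be heralded with $n+k$ single photons, without corrections, with probability}
\begin{equation}\label{rate}
P\ge2^{-(2n+1)}\Big(\frac{14}5\Big)^{k}>\frac16\;3.77^{-n}.
\end{equation}
The last step uses $k\ge(n-18)/17$, together with $2.8^{18/17}<3$ and $(4/3.77)^{17}<2.8$.

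Equation~(\ref{rate}) exceeds the bound (\ref{bound}) from $n=19$ onwards, by a factor that grows exponentially. For large $n$ it also exceeds the ancilla-free post-selected gate of Ref.~\cite{gliniasty}. At $\phi=\pi$ that gate succeeds with probability $|1+2^{1/n}e^{i\pi/n}|^{-2n}$, which is asymptotic to $2^{-(2n+1)}$.

\section{Boosted realization of the two-qubit C-Phase gate}
\label{Sec:boost}

For $n=2$ and $\phi=\pi$ the ring gives only $1/32$, and the gate of Bao et al.\ \cite{bao} is more efficient if Pauli corrections are allowed. That gate ends with a Bell measurement of efficiency $1/2$. Such measurements can be boosted with ancilla photons \cite{grice}, and Ewert and van Loock \cite{ewert} showed that HOM pairs suffice. Here, however, the measurement must also reject events in which a photon has passed from one qubit to the other. We arrange HOM pairs so that both tasks are accomplished, and show that \emph{$CZ$ can be heralded with eight single photons, up to known Pauli $Z$ corrections, with probability $17/128$.}

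We begin with a path-encoded form of the gate of Ref.~\cite{bao}. For each qubit $Q=A,B$, the $1$-rail is sent to an analyser as mode $Q_1$. An ancilla photon is divided by a balanced BS between the new $1$-rail and a second analyser mode $Q_0$. For the input $\psi=\sum\psi_{xy}\ket{xy}$, the component with two photons in the analyser is
\begin{equation}\label{two}
\frac12\Big[\sum_{x,y}\psi_{xy}\ket{xy}A_xB_y+L\,A_0A_1+L'B_0B_1\Big].
\end{equation}
Here $L$ and $L'$, proportional to $\psi_{10}$ and $\psi_{01}$, are unwanted states with both output photons in the rails of one qubit.

The analyser applies the unitary transformation
\begin{align}
A_x&\to\tfrac12\,[w_1+w_2+(-1)^x(w_3+w_4)],\nonumber\\
B_y&\to\tfrac12\,[w_1-w_2+i(-1)^y(w_3-w_4)],
\end{align}
and the state (\ref{two}) becomes
\begin{align}
\tfrac18\Big\{&(w_1w_3-w_2w_4)(Z_A+iZ_B)\,\psi\nonumber\\
&+(w_1w_4-w_2w_3)(Z_A-iZ_B)\,\psi\nonumber\\
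&+[w_1^2-w_2^2+i(w_3^2-w_4^2)Z_AZ_B]\,\psi\nonumber\\
&+[(w_1+w_2)^2-(w_3+w_4)^2]\,L\nonumber\\
&+[(w_1-w_2)^2+(w_3-w_4)^2]\,L'\Big\}.\label{wstate}
\end{align}
Define $V_\pm=(I\pm iZ_AZ_B)/\sqrt2$ and $R=\mathrm{diag}(1,i)$. Then
\begin{align}
Z_A\pm iZ_B&=\sqrt2\,Z_AV_\pm,\nonumber\\
V_\pm&=e^{\pm i\pi/4}\,(R^{\mp1}\otimes R^{\mp1})\,CZ .
\end{align}
After a fixed phase plate $R$ on each qubit, all these operators are multiples of $CZ$ up to Pauli $Z$ corrections. Each of the four monomials in the first two lines of Eq.~(\ref{wstate}) heralds the gate with probability $1/32$, which gives the known value $1/8$.

To recover part of the third line, we prepare three HOM pairs $(g_j^2+h_j^2)/2$, with $j=2,3,4$. Each is made from two single photons, a BS and a phase shifter. The modes are then mixed in four separate groups. Group $1$ consists of $w_1,h_2,h_3,h_4$, mixed by a $4\times4$ Hadamard matrix with entries $\pm1/2$. For $j=2,3,4$, group $j$ consists of $w_j$ and $g_j$, mixed on a balanced BS. All outputs are counted. We keep only events with eight photons in total, which selects the component (\ref{two}).

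The pairs add an even number of photons to every group. If the groups with odd counts are $\{1,3\}$, $\{2,4\}$, $\{1,4\}$ or $\{2,3\}$, then a single monomial of Eq.~(\ref{wstate}) contributes, and the gate is heralded as before. Summed over all patterns, these events still have probability $1/8$.

Now consider the events with exactly two photons in each group. Only the monomials $w_j^2$ contribute, and each does so in a unique way. For $w_1^2$, all three pairs must be in their modes $g$. For $w_j^2$ with $j>1$, pair $j$ must be in $h_j$ and the other two in their modes $g$. Each of these arrangements has amplitude $2^{-3/2}$. In each of them, every group receives its two photons through a single input port.

For a given pattern, let $\lambda_j$ be its amplitude when the analyser holds the normalized state $w_j^2/\sqrt2$. Summing over the patterns with two photons per group gives
\begin{equation}\label{sum}
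\sum|\lambda_1|^2=\tfrac18 .
\end{equation}

In group $1$, two photons entering one port reach a given pair of outputs with amplitude $1/4$ if the outputs coincide, and $\pm\sqrt2/4$ otherwise. Only the sign depends on the port. In group $j>1$, the two photons leave together with probability $1/2$, and the amplitude is then the same for both ports. Otherwise they leave separately, and the two ports give opposite amplitudes. Therefore
\begin{equation}
\lambda_j=\epsilon_j\sigma_j\lambda_1,\qquad j=2,3,4 .
\end{equation}
The signs $\epsilon_j$ are fixed by the outcome of group $1$. The sign $\sigma_j$ is $+1$ if the photons of group $j$ leave together and $-1$ if they do not. Under the weights $|\lambda_1|^2$, the $\sigma_j$ are unbiased and independent of each other and of group $1$.

We accept the patterns for which
\begin{equation}\label{accept}
\lambda_2=-\lambda_1,\qquad\lambda_4=-\lambda_3 .
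\end{equation}
Whatever the outcomes of groups $1$ and $3$, these conditions fix $\sigma_2$ and $\sigma_4$. They therefore select one quarter of the weight in Eq.~(\ref{sum}).

By Eq.~(\ref{wstate}), the amplitudes of $L$ and $L'$ are proportional to $(\lambda_1+\lambda_2)\mp(\lambda_3+\lambda_4)$, so both vanish. The operator applied to the qubits is
\begin{equation}
\frac{\sqrt2}{8}\,[\lambda_1-\lambda_2+i(\lambda_3-\lambda_4)Z_AZ_B]=\frac{\lambda_1}{2}\,V_\pm ,
\end{equation}
where the sign is that of $\lambda_3/\lambda_1$ and is known from the pattern. The total success probability is
\begin{equation}\label{boost}
P=\frac18+\frac14\cdot\frac14\cdot\frac18=\frac{17}{128}.
\end{equation}

\section{Conclusions and Discussion}

We have extended the tunable C-Phase gate of Ref.~\cite{chiuri} from two qubits of one photon to any number of qubits on different photons. The gate becomes probabilistic, but it is exact and heralded, and its only ancillas are single photons. Table~\ref{compare} compares the results with earlier ones. In its last row we use the fact that a circuit of two-qubit gates needs at least $n-1$ of them to connect $n$ qubits.

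\begin{table}[ht]
\centering
\caption{Heralded gates at $\phi=\pi$ with single-photon ancillas. The number of ancilla photons is in parentheses. The earlier value for large $n$ refers to a circuit of the gates of Ref.~\cite{bao}, all of which must succeed.}
\label{compare}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
Gate & Earlier & This work\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$n=2$, corrections & $1/8$ (2) \cite{bao} & $17/128$ (8)\\
$n=3$, no corrections & $0.00340$ (3) \cite{uskov} & $1/128$ (3)\\
large $n$ & $\le8^{-(n-1)}$ & $>\frac16\,3.77^{-n}$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

One further comparison is due for three qubits. Ralph, Resch and Gilchrist \cite{ralph} build this gate from two heralded two-qubit gates and a filter of efficiency $1/2$. With the gate of Ref.~\cite{bao}, their scheme would also reach $1/128$, but it would need four ancilla photons and active corrections. With the gate of Sec.~\ref{Sec:boost} it reaches $\frac12(17/128)^2\simeq0.0088$.

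Our comparisons concern fixed networks. With unrestricted feed-forward and ancillas prepared off-line, any gate can be made nearly deterministic \cite{klm}. We have proved near-optimality only in the class of Sec.~\ref{Sec:bound}, and we have not improved on $2/27$ for two qubits without corrections. The gains in Eqs.~(\ref{rate}) and (\ref{boost}) show that $4^{-n}$ and $1/8$ are not fundamental limits, but the true optima remain unknown. The integers in Eq.~(\ref{weak}) were chosen to allow an exact check, and better modules may well exist.

The three-qubit ring is the natural candidate for an experiment. It needs six photons, ten BSs and a single stabilized combination of link phases. Its tolerance to loss and to partial distinguishability remains to be studied.

\end{document}
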